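# Ambitoric geometry from a doubly ruled surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Apostolov–Calderbank–Gauduchon classification of regular ambitoric structures, including the extremal, conformally Einstein and Einstein–Maxwell cases. If $g_-=f^2g_+$ and $(\mu_1,\mu_2)$ is the moment map of $g_+$, then $f\cdot(1,\mu_1,\mu_2)$ is a doubly ruled surface in $\mathbb R^3$. Its rulings give the normal form at once. The curvature statements then follow from one scalar curvature formula and the invariant pairing of binary quartics.

## 1. The theorem

An *ambitoric structure* on a 4-manifold consists of:

- two Kähler structures $(g_\pm,J_\pm,\omega_\pm)$ of opposite orientations, with $\omega_\pm=g_\pm(J_\pm\cdot,\cdot)$ and $g_-=f^2g_+$ for a function $f>0$;
- a 2-dimensional space $\mathfrak t$ of vector fields, independent on a dense open set, which are Killing, hamiltonian and Poisson-commuting for both structures.

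Orthogonal complex structures of opposite orientations commute. So the tangent bundle is the orthogonal sum of the $J_\pm$-invariant plane fields $T_+=\ker(J_+-J_-)$ and $T_-=\ker(J_++J_-)$.

Where the fields of $\mathfrak t$ are independent, they span a plane field $\mathfrak t_M$ with $J_\pm\mathfrak t_M=\mathfrak t_M^\perp$. Thus $J_+J_-$ preserves $\mathfrak t_M$ and $\mathfrak t_M^\perp$. Neither is $J_+$-invariant, so each meets $T_+$ in a line and $T_-$ in a line. The lines $\mathfrak t_M\cap T_\pm$ define maps $\xi,\eta$ to $\mathbb P(\mathfrak t)$. The structure is *regular* if the fields are independent everywhere and $d\xi\wedge d\eta$ vanishes nowhere.

On a Kähler manifold, $\varphi$ is a *Killing potential* if $J\operatorname{grad}\varphi$ is Killing. The metric is *extremal* if its scalar curvature is a Killing potential. A symmetric tensor is *diagonal* if it is invariant under both $J_+$ and $J_-$. A metric $g$ conformal to $g_\pm$ has *Plebański–Demiański (PD) type* if, for a constant $c$, its trace-free Ricci tensor is
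$$\operatorname{Ric}_0=c\,\Theta,\qquad \Theta(Y,Z)=g(\iota_Y\omega_+,\iota_Z\omega_-).$$

### Polynomials

Let $V$ be the space of real polynomials $p(z)=p_0z^2+2p_1z+p_2$. Put
$$\bar p=p(x,y)=p_0xy+p_1(x+y)+p_2,$$
$$\langle p,q\rangle=p_0q_2-2p_1q_1+p_2q_0,\qquad p\times q=pq'-p'q\in V .$$
One checks on the basis $1,z,z^2$ that $\langle p\times q,n\rangle$ is alternating in $p,q,n$, and that
$$q\times(p\times n)=2\langle q,n\rangle p-2\langle q,p\rangle n,\qquad \langle p,(z-x)(z-y)\rangle=\bar p. \tag{1}$$
For $q\ne0$, the map $n\mapsto q\times n$ has kernel $\mathbb Rq$ and image $q^\perp$.

A *quartic* is a polynomial of degree at most four. For quartics $P,F$ and $p\in V$, put
$$(P,F)=\frac1{24}\sum_{j=0}^4(-1)^jP^{(j)}F^{(4-j)},\qquad P_p=pP''-3p'P'+6p''P .$$
The first expression has zero derivative, so it is a number. Both pairings are invariant under translation of $z$.

The powers $(z-e)^4$ span the quartics. For $P=(z-e)^4$ we have $(P,F)=F(e)$ and $P_p=12p(e)(z-e)^2$. Hence, for every quartic $P$,
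$$P_p\in V,\qquad \langle P_p,n\rangle=12\,(P,pn)\quad(n\in V). \tag{2}$$

### The normal form

Fix $0\ne q\in V$, and write $r=x-y$ and $D=r\bar q$. Let $U\subset\mathbb R^2\times q^\perp$ be an open box, with coordinates $(x,y,\tau)$, on which $D>0$. The sign of $D$ is no restriction, since $q$ can be replaced by $-q$. For positive functions $A(x)$ and $B(y)$, put
$$\alpha=y^2d\tau_0+2y\,d\tau_1+d\tau_2,\qquad \beta=x^2d\tau_0+2x\,d\tau_1+d\tau_2,$$
$$g_h=\frac1{h^2}\left[D\Big(\frac{dx^2}{A}+\frac{dy^2}{B}\Big)+\frac{A\alpha^2+B\beta^2}{D}\right].$$
Here $h$ is a function, and $g_h$ is defined where $h\neq0$. The normal form is
$$g_+=g_{\bar q},\quad g_-=g_r,\quad \omega_+=\frac{dx\wedge\alpha+dy\wedge\beta}{\bar q^{\,2}},\quad \omega_-=\frac{dx\wedge\alpha-dy\wedge\beta}{r^2}, \tag{N}$$
with $\mathfrak t=q^\perp$ acting by translations of $\tau$.

**Theorem** (Apostolov–Calderbank–Gauduchon [ACG, Main Theorem and Theorems 3–5]).

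**(i)** Near each point, and after possibly interchanging the labels $\pm$, a regular ambitoric structure has the form (N). Conversely, (N) is ambitoric, and it is regular exactly where $q(x)q(y)\ne0$.

For the structure (N) on $U$, the following hold.

**(ii)** The metric $g_+$ is extremal if and only if $g_-$ is extremal, if and only if
$$A=q\pi+P,\quad B=q\pi-P,\qquad \pi\in q^\perp,\quad P\text{ a quartic}. \tag{E}$$
The scalar curvatures are then $s_+=-\bar w/\bar q$ and $s_-=-24\bar\pi/r$, where $w=q\times P_q$.

**(iii)** The conformal class is Bach-flat if and only if it contains an Einstein metric on a dense open set, if and only if (E) holds with $\pi$ and $w$ linearly dependent.

**(iv)** The $\mathfrak t$-invariant metrics in the conformal class with diagonal Ricci tensor are locally the $g_{\bar p}$ with $0\ne p\in q^\perp$. Such a metric has PD type if and only if it has constant scalar curvature, if and only if
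$$A=p\rho+P,\quad B=p\rho-P,\qquad \rho\in p^\perp,\quad P\text{ a quartic with }(P,pq)=0. \tag{M}$$
In that case $c\,p=q\times\rho$, so $g_{\bar p}$ is Einstein exactly when $\rho\in\mathbb Rq$. The conformal class contains a metric of PD type on a dense open set, invariant or not, if and only if (M) holds for some $0\ne p\in q^\perp$.

Condition (E) imposes three linear conditions on the quartics $A,B$. Since $\pi$ and $w$ lie in the plane $q^\perp$, part (iii) adds one quadratic relation. For fixed $p$, condition (M) imposes three linear conditions on $A+B$ and one on $A-B$. This is the precise form, given in [ACG, Theorem 5], of the last item of their summary. The interchange of labels in (i) is not stated in [ACG], but it is necessary (Remark 1).

## 2. Earlier proofs and what is new

The theorem is a riemannian counterpart of work of Plebański–Demiański [PD] and Debever–Kamran–McLenaghan [DKM].

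The proof in [ACG] uses $\xi,\eta$ as coordinates, computes two Lee forms, and solves a functional equation. The resulting metric contains square roots of a quadratic. These are removed by constructing a branched cover of the projective line and changing coordinates. Both Ricci forms are then computed in full. Part (iii) uses a separate lemma comparing the two halves of the Weyl tensor. The scalar curvature formula behind (iv) is stated with its computation omitted.

Krasnov and Shaw [KS] give a simplified exposition aimed at the Ricci-flat case, following the route of [ACG]. Apostolov and Calderbank [AC] explain the resemblance of (E) and (M) through CR geometry. Púček [Pu] treats the extremal equation for separable toric geometries in all dimensions. These last two works start from the separable form of the metric. I know of no essentially different proof of the whole theorem.

The present proof differs in three ways.

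1. **The normal form** is read off from a hyperboloid. It needs no Lee forms, functional equation, square roots or branched cover. The quadratic $q$ is the constant hamiltonian $1$. This supplies the conceptual explanation asked for in [ACG, Remark 3].
2. **All the scalar curvatures** come from one short calculation, and one identity for quartics solves the three resulting equations.
3. **The Einstein condition** is read off by putting $x=y$ in a single component of the Ricci tensor. Part (iii) becomes a corollary of (ii) and (iv).

We also show that a non-Einstein metric of PD type is automatically invariant, so the last assertion of (iv) needs no invariance hypothesis.

The following ideas are borrowed. From [ACG] come the commuting frame in Step 1, the device of differentiating three times and restricting to $x=y$, the description of invariant metrics with diagonal Ricci tensor, and the use of the Bianchi identity. All are proved again here. Step 2 uses the classical Moutard lift of a Koenigs net [BS, §2.2]; see [BF] for related discrete geometry. Step 3 is a version of the classical fact that doubly ruled surfaces are quadrics. That the moment map sends coordinate curves to lines tangent to a conic was known as a consequence of the normal form [ACG2, Di]. Testing identities on fourth powers is classical invariant theory [Ol].

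### Standard facts used

Put $\Delta=\operatorname{div}\operatorname{grad}$ and $d^c\varphi=-d\varphi\circ J$. We use the following general facts in dimension four; see [Be] for the curvature formulas. None is needed for (i).

**(F1)** The metric $\varphi^{-2}g$ has trace-free Ricci tensor $\operatorname{Ric}_0+2\varphi^{-1}(\nabla d\varphi)_0$ and scalar curvature $\varphi^3(s-6\Delta)\varphi^{-1}$.

**(F2)** On a Kähler manifold, $\varphi$ is a Killing potential if and only if $\nabla d\varphi$ is $J$-invariant, and then $dd^c\varphi=2\nabla d\varphi(J\cdot,\cdot)$. If $\delta$ is the Gram determinant of a holomorphic frame, the Ricci form is $\mathrm{ric}=-\frac12dd^c\log\delta$, and $s=-\Delta\log\delta$.

**(F3)** The Maxwell stress tensor of a closed and coclosed 2-form is divergence-free. For the form $\omega_++\omega_-$ this tensor is $2\Theta$.

**(F4)** Bach-flatness is conformally invariant and holds for Einstein metrics. A Bach-flat Kähler metric $g$ is extremal, and $s^{-2}g$ is Einstein where $s\ne0$ (Derdziński [De]).

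## 3. Proof of (i)

### Step 1. Coordinates

Let $K_1,K_2$ be a basis of $\mathfrak t$. These fields are holomorphic and commute. So for either sign, $K_1,K_2,J_\pm K_1,J_\pm K_2$ is a commuting frame, and its dual coframe is closed. Hence there is a local $\mathfrak t$-valued function $t=(t_1,t_2)$ with $dt(K)=K$ for $K\in\mathfrak t$ and $\ker dt=\mathfrak t_M^\perp$, and both forms $dt\circ J_\pm$ are closed.

The line fields $\mathfrak t_M^\perp\cap T_\pm$ descend to transverse line fields on the local orbit space, which is a surface. Choose coordinates $x,y$ along them. In the coordinates $(x,y,t)$ we then have $\partial_x\in T_+$ and $\partial_y\in T_-$, so
$$J_\pm\partial_x=a,\qquad J_\pm\partial_y=\pm b,$$
where $a,b$ are $\mathfrak t$-valued functions of $(x,y)$ spanning $\xi,\eta$.

Both forms $dt\circ J_\pm=a\,dx\pm b\,dy$ are closed, so $a=a(x)$ and $b=b(y)$. Regularity says that $a,a'$ are independent and that $b,b'$ are independent.

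### Step 2. A doubly ruled surface

Let $d\mu_i=-\iota_{K_i}\omega_+$. Then $f,\mu_1,\mu_2$ are functions of $(x,y)$, and $\omega_+=\sum d\mu_i\wedge dt_i$. Define
$$X=f\cdot(1,\mu_1,\mu_2)\in\mathbb R^3 .$$
Since $d\mu_1\wedge d\mu_2\ne0$, the vectors $X,X_x,X_y$ form a basis.

We have $\omega_-=\pm f^2\omega_+$ on $T_\pm$. So the closed form $-\iota_{K_i}\omega_-$ equals $f^2(\mu_{i,x}\,dx-\mu_{i,y}\,dy)$, which gives
$$0=(f^2\mu_{i,x})_y+(f^2\mu_{i,y})_x=2f\big((f\mu_i)_{xy}-f_{xy}\mu_i\big).$$
That is,
$$X_{xy}=\lambda X,\qquad\lambda=f_{xy}/f. \tag{3}$$

Next, $\sum a_i\mu_{i,y}=-\omega_+(a,\partial_y)=0$, because $a\in T_+$ and $\partial_y\in T_-$. So the covector $\ell=(-\sum a_i\mu_i,\ a_1,\ a_2)$ depends only on $x$. It satisfies $\ell\cdot X=0$. Differentiating in $y$, then in $x$, and using (3), we get
$$\ell\cdot X_y=0,\qquad \ell'\cdot X_y=0 .$$
Since $a,a'$ are independent, these equations confine $X_y$ to a line which depends only on $x$. They also show that the first component $f_y$ of $X_y$ is nonzero, since otherwise $X_y$ would vanish. The same argument applies with $x$ and $y$ exchanged. Thus
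$$X_{xx}\in\mathbb RX_x,\qquad X_{yy}\in\mathbb RX_y,\qquad f_xf_y\ne0. \tag{4}$$

Interchanging the labels $\pm$ replaces $f$ by $1/f$, and hence $\lambda$ by $2f_xf_y/f^2-\lambda$. By (4), we may therefore assume that $\lambda\ne0$ near the given point.

### Step 3. The surface is a hyperboloid

Write $X_{xx}=kX_x$. Comparing the coefficients of $X$ in $(X_{xx})_y=(X_{xy})_x$ gives $k\lambda=\lambda_x$. So $(X_x/\lambda)_x=0$, and likewise $(X_y/\lambda)_y=0$. Together with (3), this shows that the symmetric matrix
$$C=XX^{\mathsf T}-\lambda^{-1}\big(X_xX_y^{\mathsf T}+X_yX_x^{\mathsf T}\big)$$
has $C_x=C_y=0$. In the basis $X,X_x,X_y$, the constant bilinear form $G=C^{-1}$ has Gram matrix
$$\begin{pmatrix}1&0&0\\0&0&-\lambda\\0&-\lambda&0\end{pmatrix}.$$
So $G$ has signature $(2,1)$, the surface lies on $G(X,X)=1$, and $X_x,X_y$ span its two null tangent lines.

The discriminant on $V$ also has signature $(2,1)$. Identify $(\mathbb R^3,G)$ isometrically with $V$ so that $X=z^2-z$ at the given point. Nearby, $X$ is a polynomial of degree two with discriminant $1$. Hence, for a suitable ordering of its roots,
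$$X=\frac{(z-\tilde x)(z-\tilde y)}{\tilde x-\tilde y}.$$

Since $X$ is an immersion, $\tilde x,\tilde y$ are coordinates on the orbit space. The derivatives of $X$ in $\tilde x$ and $\tilde y$ are multiples of $(z-\tilde y)^2$ and $(z-\tilde x)^2$, so they are null. Thus $\tilde x,\tilde y$ have the same coordinate lines as $x,y$. Changing the sign of the identification exchanges $\tilde x$ and $\tilde y$. So we may take $(x,y)=(\tilde x,\tilde y)$ in Step 1.

The three coordinate functions of $\mathbb R^3$ are now $\langle q,\cdot\rangle,\langle w_1,\cdot\rangle,\langle w_2,\cdot\rangle$ for a basis $q,w_1,w_2$ of $V$. By (1),
$$f=\bar q/r,\qquad \mu_i=\bar w_i/\bar q .$$
In particular $D=fr^2>0$.

### Step 4. Reading off the structure

For $n\in V$ we have
$$d\Big(\frac{\bar n}{\bar q}\Big)=\frac{(q\times n)(y)\,dx+(q\times n)(x)\,dy}{2\bar q^{\,2}},\qquad d\Big(\frac{\bar n}{r}\Big)=\frac{-n(y)\,dx+n(x)\,dy}{r^2}. \tag{5}$$
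Indeed, the numerator $\bar n_x\bar q-\bar n\bar q_x$ is independent of $x$, so it can be evaluated at $x=y$. The other three numerators are found in the same way.

Put $\tau=\frac12\sum t_i\,q\times w_i$. This identifies $\mathfrak t$ with $q^\perp$, and on $\mathfrak t$ the forms $\alpha$ and $\beta$ are evaluation at $z=y$ and $z=x$. By (5), $\omega_+=\sum d\mu_i\wedge dt_i$ is as in (N). Its two summands are its restrictions to $T_+$ and $T_-$, so $\omega_-$ is also as in (N).

From $\omega_+(a,\partial_y)=0$ we get $\beta(a)=0$. The kernel of $\beta$ in $q^\perp$ is a line, spanned by $(z-x)q(x,z)=\frac12\,q\times(z-x)^2$. Similarly $\alpha(b)=0$. Since $a$ depends only on $x$ and $b$ only on $y$, there are functions $A,B$ of one variable with
$$a=\frac{(x-z)\,q(x,z)}{A(x)},\qquad b=\frac{(z-y)\,q(z,y)}{B(y)}. \tag{6}$$
The frame $\partial_x,a,\partial_y,b$ is then dual to $dx,\ A\alpha/D,\ dy,\ B\beta/D$. Hence $g_\pm=\omega_\pm(\cdot,J_\pm\cdot)$ are as in (N), and $A,B>0$.

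### Step 5. The converse

Start from (N). For a basis $p,n$ of $q^\perp$ we have $p(y)n(x)-p(x)n(y)=r\,\overline{p\times n}$, and $p\times n$ is a nonzero multiple of $q$. So
$$\alpha\wedge\beta=D\,\epsilon \tag{7}$$
for a constant area form $\epsilon$ on $q^\perp$. In particular $g_\pm$ are metrics.

With $a,b$ as in (6), the almost complex structures of (N) are given by $J_\pm\partial_x=a$ and $J_\pm\partial_y=\pm b$. They have opposite orientations. They are integrable because the components of $d\tau-i(a\,dx\pm b\,dy)$ are closed and span the $(1,0)$-forms.

By (5), every field in $\mathfrak t$ has a hamiltonian for each of $\omega_\pm$. The spaces of these hamiltonians are
$$H_+=\{\bar n/\bar q: n\in V\},\qquad H_-=\{\bar n/r+k: n\in q^\perp,\ k\in\mathbb R\}. \tag{8}$$
So each of $\omega_\pm$ has the form $\sum d\mu_i\wedge dt_i$, and is closed. The fields are visibly Killing and isotropic, so (N) is ambitoric.

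Finally, $a,a'$ are independent exactly when $\beta(a')=q(x)/A(x)$ is nonzero, and similarly for $b$. This proves (i). ∎

**Remark 1.** In (N), $f_{xy}=-2f/r^2$ never vanishes. If we take $q=1$ and interchange the labels, the conformal factor becomes $x-y$, whose mixed derivative is zero. This vanishing survives any reparametrization of $x$ and of $y$. So the interchange in (i) cannot be omitted.

**Remark 2.** Step 1 shows, without regularity, that $\xi$ depends only on $x$ and $\eta$ only on $y$. So near each point of a dense open set, an ambitoric structure is regular or has $\xi$ or $\eta$ constant. In the second case a nonzero field of $\mathfrak t$ lies in $T_+$ or $T_-$. This is the "Calabi type" alternative of [ACG, Theorem 3].

## 4. Scalar curvature

From now on we work with (N). Call $h(x,y)$ *biaffine* if it is affine in each variable. The functions $1$, $r$ and $\bar p$ are biaffine.

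**Lemma 1.** If $h\ne0$ is biaffine, the scalar curvature of $g_h$ is $s_h=-L_h/D$, where
$$L_h=h^2(A''+B'')-6h(h_xA'+h_yB')+12(h_x^2A+h_y^2B).$$

*Proof.* By (7), the volume form of $g_h$ is $\pm Dh^{-4}dx\wedge dy\wedge\epsilon$. So on functions of $(x,y)$,
$$\Delta_h\psi=\frac{h^4}{D}\left[\Big(\frac{A\psi_x}{h^2}\Big)_x+\Big(\frac{B\psi_y}{h^2}\Big)_y\right].$$
Applying (F1) to $g_h=h^{-2}g_1$ gives
$$Ds_h+L_h=h^2\,(Ds_1+A''+B''). \tag{9}$$

Now take $h=\bar q$, so that $g_h=g_+$ is Kähler. By (7), the Gram determinant of the holomorphic frame $K_1,K_2$ is a constant multiple of $AB/\bar q^{\,4}$. So (F2) gives
$$-Ds_h=h^4\left[\Big(\frac{A'}{h^2}-\frac{4Ah_x}{h^3}\Big)_x+\Big(\frac{B'}{h^2}-\frac{4Bh_y}{h^3}\Big)_y\right]=L_h .$$
Thus $Ds_1+A''+B''=0$, and (9) proves the lemma for every $h$. ∎

**Lemma 2.** Let $0\ne p\in V$.

(a) We have $L_{\bar p}=r\bar w$ for some $w\in V$ if and only if $A=p\rho+P$ and $B=p\rho-P$, with $\rho\in p^\perp$ and $P$ a quartic. In that case $w=p\times P_p$.

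(b) We have $L_r=\bar q\,(\bar n+kr)$ for some $n\in q^\perp$ and $k\in\mathbb R$ if and only if (E) holds. In that case $L_r=24\,\bar q\,\bar\pi$.

*Proof.* The Leibniz rule gives $\partial_x^3L_h=h^2A^{(5)}$ and $\partial_y^3L_h=h^2B^{(5)}$. The right-hand sides in (a) and (b) have degree at most two in each variable. So either equation forces $A$ and $B$ to be quartics. Assume that they are, and write $A=\Pi+P$ and $B=\Pi-P$. The equations are now polynomial identities in $x,y$.

We use two formulas. The first is
$$L_h=12\,(A,u^2)+12\,(B,v^2),\qquad u=(z-x)\,h(z,y),\quad v=(z-y)\,h(x,z), \tag{10}$$
where the pairings are taken in the variable $z$. By linearity and symmetry it suffices to check this for $A=(z-e)^4$ and $B=0$. In that case
$$L_h=12(x-e)^2\big(h-(x-e)h_x\big)^2=12\,u(e)^2 ,$$
as required. The second formula is
$$(p\rho,n^2)=\langle p,n\rangle\langle\rho,n\rangle-\tfrac13\langle p,\rho\rangle\langle n,n\rangle\qquad(p,\rho,n\in V). \tag{11}$$
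By linearity in $p$ and translation invariance it suffices to take $p=z^2$. Both sides are then $\rho_0n_2^2-2\rho_1n_1n_2+\frac13\rho_2(2n_1^2+n_0n_2)$.

Put $m=(z-x)(z-y)$.

(b) For $h=r$ we have $u=-v=m$, so $L_r=24(\Pi,m^2)$. If the equation holds, putting $x=y$ gives $24\Pi=qn$, which is (E). Conversely, if $\Pi=q\pi$ with $\pi\in q^\perp$, then (11) and (1) give $L_r=24\bar q\bar\pi$.

(a) For $h=\bar p$ we have $u+v=p\times m$ and $u-v=-rp$, as one checks for $p=1,z,z^2$. So (10) becomes
$$L_{\bar p}=6\big(\Pi,\ (p\times m)^2+r^2p^2\big)-12\,r\,\big(P,\ p\,(p\times m)\big).$$
By (2) and (1), the last term, with its sign, is
$$-r\langle P_p,p\times m\rangle=r\langle p\times P_p,m\rangle=r\,\overline{p\times P_p}.$$
If $\Pi=p\rho$ with $\rho\in p^\perp$, the first term vanishes by (11). This proves sufficiency and the formula for $w$.

Conversely, putting $x=y$ in $L_{\bar p}=r\bar w$ gives
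$$p^2\Pi''-3pp'\Pi'+3(p')^2\Pi=0 .$$
The polynomial solutions of this second-order equation form a space of dimension at most two. By sufficiency, it contains the plane $\{p\rho:\rho\in p^\perp\}$. So it equals that plane. ∎

### Proof of (ii)

The $\mathfrak t$-invariant Killing potentials of $g_\pm$ are exactly the elements of $H_\pm$. To see this, write an invariant function $\varphi$ locally as a function of the momenta $\mu_1,\mu_2$. Then $J\operatorname{grad}\varphi=\sum(\partial\varphi/\partial\mu_i)K_i$. This hamiltonian field is Killing exactly when it is holomorphic. That means its real coefficients are holomorphic functions, hence constants.

The scalar curvatures $s_\pm$ are invariant. So $g_\pm$ is extremal if and only if $s_\pm\in H_\pm$. By Lemma 1 and (8), these two conditions are the equations of Lemma 2(a), with $p=q$, and of Lemma 2(b). Each is equivalent to (E), and Lemma 2 gives the stated values of $s_\pm$. ∎

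## 5. Einstein–Maxwell and Einstein metrics

In this section $d^c$ and $\mathrm{ric}$ refer to $(g_+,J_+)$.

When proving that (M) is necessary, we may work on small boxes. Indeed, if it holds near each point of a dense subset of $U$, then $A^{(5)}=B^{(5)}=0$ by continuity. The polynomial identities found near one point then hold throughout.

**Lemma 3.** A metric $g=\varphi^{-2}g_+$ on a connected open set has diagonal Ricci tensor if and only if $\varphi$ and $f\varphi$ are Killing potentials for $g_+$ and $g_-$ respectively. In that case $\operatorname{Ric}_0=c\,\Theta$ for a function $c$, given by
$$c\,\varphi^3\,\omega_-^2=(\varphi\,\mathrm{ric}+dd^c\varphi)\wedge\omega_- . \tag{12}$$
The function $c$ is constant if and only if $g$ has constant scalar curvature.

*Proof.* The first assertion follows from (F1) and (F2), since $g=(f\varphi)^{-2}g_-$.

For a diagonal tensor, $T_+$ and $T_-$ are orthogonal, and on each the tensor is a multiple of $g$. So trace-free diagonal tensors form a line bundle. It is spanned by $\Theta$, which satisfies $\Theta(J_+\cdot,\cdot)=\varphi^2\omega_-$.

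By (F1) and (F2), $\operatorname{Ric}_0(J_+\cdot,\cdot)$ equals $\mathrm{ric}+\varphi^{-1}dd^c\varphi$ up to a multiple of $\omega_+$. Wedging with $\omega_-$ gives (12).

Finally, the contracted Bianchi identity and (F3) give $\frac14ds=\Theta(\operatorname{grad}c,\cdot)$, and $\Theta$ is nondegenerate. ∎

### Proof of (iv) for invariant metrics

An invariant metric in the conformal class is $g_h$ for some function $h(x,y)$. By Lemma 3, its Ricci tensor is diagonal if and only if $h/\bar q\in H_+$ and $h/r\in H_-$. By (8), this means $h=\bar n=\bar p+kr$ with $n\in V$ and $p\in q^\perp$. Symmetry in $x,y$ forces $k=0$, so $h=\bar p$.

For nonzero orthogonal $p,q$, formulas (1) and (2) give $q\times(p\times P_p)=24(P,pq)\,p$. The same holds with $p$ and $q$ exchanged. Hence
$$p\times P_p\in\mathbb Rq\iff(P,pq)=0\iff q\times P_q\in\mathbb Rp. \tag{13}$$
By Lemma 1, $g_{\bar p}$ has constant scalar curvature if and only if $L_{\bar p}$ is a constant multiple of $r\bar q$. By Lemma 2(a) and (13), this is (M). By Lemma 3, it is also equivalent to PD type.

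It remains to find $c$. For a function $\psi(x,y)$ we have $d^c\psi=(A\psi_x\alpha+B\psi_y\beta)/D$. So by (7),
$$d^c\psi\wedge\omega_-=\frac{A\psi_x\,dy+B\psi_y\,dx}{r^2}\wedge\epsilon,\qquad \omega_-^2=\frac{2\bar q}{r^3}\,dx\wedge dy\wedge\epsilon .$$
Since $\omega_-$ is closed, differentiating the first formula gives
$$N\psi:=\frac{dd^c\psi\wedge\omega_-}{\omega_-^2}=\frac{r}{2\bar q}\big[(A\psi_x)_x-(B\psi_y)_y\big]-\frac{A\psi_x+B\psi_y}{\bar q}.$$
With $\varphi=\bar p/\bar q$, equation (12) reads
$$c\,\varphi^2=\varphi^{-1}N\varphi-\tfrac12N\log(AB/\bar q^{\,4}).$$

Under (M), both sides are rational functions of $x,y$ whose denominators are products of powers of $\bar p$ and $\bar q$. So we may put $x=y=z$, although this line lies outside $U$. The bracket in $N$ then drops out. With $\Pi=\frac12(A+B)=p\rho$, we obtain
$$c\,\frac{p^2}{q^2}=-\frac{\Pi}{q}\Big(\frac{p'}{p}-\frac{q'}{q}\Big)+\frac1q\Big(\Pi'-2\Pi\,\frac{q'}{q}\Big)=p\,\Big(\frac{\rho}{q}\Big)' .$$
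Thus $c\,p=q\times\rho$. ∎

### Proof of (iii)

Suppose (E) holds with $\pi$ and $w$ dependent. Choose $0\ne p\in q^\perp$ with $\pi=kp$ for some $k\in\mathbb R$ and $w\in\mathbb Rp$. By (13), condition (M) holds with $\rho=kq$. So $g_{\bar p}$ is Einstein on the dense open set where $\bar p\ne0$.

If the class contains an Einstein metric on a dense open set, it is Bach-flat by (F4) and continuity.

Finally, suppose the class is Bach-flat. By (F4), $g_+$ is extremal, so (E) holds. If $w=0$ we are done. Otherwise $s_+^{-2}g_+=g_{\bar w}$ is Einstein by (F4). The invariant case of (iv), with $p=w$, gives $q\pi=\frac12(A+B)=w\rho$ with $\rho\in\mathbb Rq$. Hence $\pi\in\mathbb Rw$. ∎

### End of the proof of (iv)

Let $g=\varphi^{-2}g_+$ have PD type on a dense open set. We must show that (M) holds for some $p$. If $c=0$, then $g$ is Einstein, and the proof of (iii) produces such a $p$. If $c\ne0$, it suffices to show that $\varphi$ is invariant.

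Work on a small coordinate box, and let $\theta$ be either of the coordinates $t_1,t_2$. The Killing potentials of $g_+$ form a finite-dimensional space which contains $\varphi$ and is preserved by $\partial_\theta$. So $\varphi$ satisfies a linear differential equation in $\theta$ with constant coefficients. It is therefore a finite sum
$$\varphi=\sum_\nu\varphi_\nu\,e^{\nu\theta}\qquad(\nu\in\mathbb C),$$
where each $\varphi_\nu$ is a nonzero polynomial in $\theta$ whose coefficients are functions of the other coordinates.

By (12), $\varphi^3$ is obtained from $\varphi$ by a linear differential operator whose coefficients are independent of $\theta$. Such an operator creates no new exponents $\nu$ and raises no degrees in $\theta$.

Choose an exponent $\nu$ of largest modulus. The only way to write $3\nu$ as a sum of three exponents is $\nu+\nu+\nu$. So $e^{3\nu\theta}$ occurs in $\varphi^3$, with coefficient $\varphi_\nu^3$. Hence $3|\nu|\le|\nu|$, so $\nu=0$ and $\varphi$ is a polynomial in $\theta$. Its degree $d$ satisfies $3d\le d$, so $d=0$. Thus $\varphi$ is invariant, and the theorem is proved. ∎
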